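\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Elliptic birational maps of the plane by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc and D\'eserti proved that a birational map of the plane which has infinite order, and whose iterates have bounded degree, is conjugate to a linear map, and they gave its normal forms. We give a short proof of this theorem, starting from the definition of the degree.

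The proof takes place in the field of rational functions and relies on linear algebra, noetherianity and L\"uroth's theorem. It needs no regularisation theorem, no classification of surfaces and no algebraic groups.

\noindent{\it 2020 Mathematics Subject Classification. --- 14E07, 37F10}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Cremona group} $\Bir(\p^2)$ consists of the birational self-maps of the complex projective plane. Each element $\phi$ is given by three coprime homogeneous polynomials in $x,y,z$ of a common degree, written $\deg\phi$. By the work of Diller and Favre \cite{DiFa}, the sequence $\{\deg\phi^n\}_{n\in\mathbb{N}}$, if unbounded, grows linearly, quadratically or exponentially. When it is bounded, $\phi$ is called \emph{elliptic}.

Our subject is the classification of elliptic maps of infinite order, due to Blanc and D\'eserti. It is the first theorem of \cite{BlDe}, and it underlies the applications given there to the Baumslag--Solitar groups and to $\mathrm{GL}(2,\mathbb{Q})$. We give a new proof of the full statement (\S\,\ref{Sub:Normal}):

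\begin{theoalph}[{\cite[Proposition 2.3]{BlDe}}]\label{Thm:A}
Every elliptic element of infinite order of $\Bir(\p^2)$ is conjugate to an automorphism of $\p^2$ given, in an affine chart $\C^2$, by one of the following formulas:
\begin{enumerate}
\item $(x,y)\mapsto(\alpha x,\beta y)$, with $\alpha,\beta\in\C^*$ such that
$$\{(i,j)\in\z^2\mid\alpha^i\beta^j=1\}=\z\cdot(k,0)$$
for some integer $k$;
\item $(x,y)\mapsto(\alpha x,y+1)$, with $\alpha\in\C^*$.
\end{enumerate}
\end{theoalph}

The proof in \cite{BlDe} first uses \cite{DiFa} to turn the map into an automorphism of a smooth projective surface. It then applies the equivariant classification of minimal rational surfaces \cite{Man,Isk}, rules out most del Pezzo surfaces and all conic bundles with a singular fibre, and ends with a case by case reduction on Hirzebruch surfaces. Zhao \cite[\S 2.3]{Zh} follows the same path in arbitrary characteristic.

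Maps of bounded degree can also be studied through algebraic groups. The closure of the group generated by such a map is a commutative linear algebraic group (\emph{see} \cite{BlFu}, \cite{Bl2}). One may then use Weil's regularisation theorem (\cite{We}, \emph{see also} \cite{Ya}) and the birational splitting of actions of connected solvable groups \cite{Ro,Po}. For an extension of the linearisation result to threefolds, up to taking an iterate, we refer to Kuznetsova \cite{Ku}.

\medskip

None of these results is used below. We let an elliptic map $\phi$ act on the field $K=\C(x,y)$ by $\sigma(f)=f\circ\phi$, and proceed in two steps.

In Section~\ref{Sec:Space} we show that $K$ is generated by a $\sigma$-invariant vector space of finite dimension (Proposition~\ref{Pro:Space}). The reason is that only finitely many different factors are ever cancelled when one passes from $\phi^n$ to $\phi^{n+1}$, so that the iteration is governed by finitely many linear maps. This argument takes the place of regularisation and is, to our knowledge, the new part of the proof.

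In Section~\ref{Sec:Infinite} the Jordan form of $\sigma$ on this space gives a decomposition $K=L(t)$, where $L$ is invariant and $\sigma(t)$ equals $\beta t$ or $t+1$ (Proposition~\ref{Pro:Split}). The normal forms then follow from L\"uroth's theorem, which we use in its usual geometric form, saying that a curve dominated by $\p^2$ is rational (\emph{see} \cite[Chapter~1]{Sch}):
\begin{quote}
\emph{If $\C\subset L\subset\C(x,y)$ is a field of transcendence degree $1$ over $\C$, then $L=\C(s)$ for some $s\in L$.}
\end{quote}

\begin{rem}
The same proof works over any algebraically closed field, whatever its characteristic (Remark~\ref{Rem:Char}).
\end{rem}

\section{Invariant spaces of rational functions}\label{Sec:Space}

In this section $\phi\in\Bir(\p^2)$ is elliptic, and $d$ is an upper bound for the degrees $d_n=\deg\phi^n$, $n\ge0$. Using the chart $z=1$, we identify the function field of $\p^2$ with $K=\C(x,y)$, and we write $\sigma$ for the automorphism $f\mapsto f\circ\phi$ of $K$. A \emph{subspace} of $K$ is always a $\C$-vector subspace.

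\subsection{Common factors of the iterates}

Let $F_n$ be a triple of coprime homogeneous polynomials defining $\phi^n$; it is unique up to a scalar. Let $V_n\subset K$ be the subspace spanned by the three components of $F_n(x,y,1)$. Thus $V_0$ is spanned by $x,y,1$, and every $V_n$ lies in the finite-dimensional space $E$ of polynomials in $x,y$ of degree at most~$d$.

The next lemma comes from the classical fact that cancellations in a composition are caused by contracted curves.

\begin{lem}\label{Lem:Finite}
There is a finite set $H\subset K^*$ such that, for every $n\ge0$, one has $V_{n+1}=c\,\sigma(V_n)$ for some $c\in H$.
\end{lem}

\begin{proof}
The triple $F_n\circ F_1$ defines $\phi^{n+1}$, so
\begin{equation}\label{Eq:Factor}
F_n\circ F_1=h_n\,F_{n+1}
\end{equation}
for a non-zero homogeneous polynomial $h_n$ of degree at most $d^2$.

Fix a dense open set $\Omega\subset\p^2$ on which $F_1$ does not vanish and $\phi$ is injective. By \eqref{Eq:Factor}, $\phi$ sends $\Omega\cap\{h_n=0\}$ into $\{F_n=0\}\subset\p^2$, a finite set because the components of $F_n$ are coprime. So $\Omega\cap\{h_n=0\}$ is finite, and every irreducible factor of $h_n$ defines one of the finitely many curves contained in $\p^2\setminus\Omega$. As their degrees are bounded, the $h_n$ are finite in number up to scalars. Rescaling $F_2,F_3,\dots$ successively, we may assume that they form a finite set.

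Write $F_1(x,y,1)=(p,q,r)$. Applying $\sigma$ to each component, we get
$$\sigma\big(F_n(x,y,1)\big)=F_n\left(\frac pr,\frac qr,1\right)=\frac{h_n(x,y,1)}{r^{d_n}}\,F_{n+1}(x,y,1).$$
We can thus take $H=\{r^{d_n}/h_n(x,y,1)\mid n\ge0\}$.
\end{proof}

\subsection{Construction of an invariant space}

\begin{pro}\label{Pro:Space}
There is a finite-dimensional subspace $U\subset K$ which generates the field $K$ over $\C$ and satisfies $\sigma(U)=U$.
\end{pro}

\begin{rem}
Enclosing an orbit in a smallest finite union of subspaces is a device borrowed from the theory of weighted automata, where it yields the \emph{linear hull} of Bell and Smertnig \cite[\S3]{BeSm}. The final division by an eigenvector is the usual removal of an invariant hyperplane, used for instance in \cite{Po}.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{Pro:Space}]
Among the finite unions of subspaces of $E$ which contain every $V_n$, choose a minimal one,
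$$X=W_1\cup\dots\cup W_N.$$
This is possible because $E$ is such a union and the Zariski topology of $E$ is noetherian. The set
$$\{f\in X\mid c\,\sigma(f)\in X\text{ for some }c\in H\}$$
is a finite union of subspaces, since the maps $f\mapsto c\,\sigma(f)$ are linear. It contains every $V_n$ by Lemma~\ref{Lem:Finite}, so it equals $X$. Each $W_i$ is therefore the union of the finitely many subspaces $\{f\in W_i\mid c\,\sigma(f)\in W_j\}$, where $c\in H$ and $1\le j\le N$. A complex vector space is not a finite union of proper subspaces, so
\begin{equation}\label{Eq:Step}
\text{for each $i$, there are $j$ and $c\in H$ such that }c\,\sigma(W_i)\subset W_j.
\end{equation}

For the same reason, some $W_{i_0}$ contains $V_0$. Starting from it and applying \eqref{Eq:Step} repeatedly, we obtain a sequence $W_{i_0},W_{i_1},\dots$ in which $W_{i_n}$ contains $g_n\sigma^n(V_0)$ for some $g_n\in K^*$. Choose $n\ge0$ and $m\ge1$ with $i_{n+m}=i_n$, and put $W=W_{i_n}$. Then
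$$g\,\sigma^m(W)\subset W\quad\text{for some }g\in K^*.$$
Moreover, the quotients of elements of $W$ generate $K$, since $\sigma^n(x)$ and $\sigma^n(y)$ are among them.

The map $f\mapsto g\,\sigma^m(f)$ is injective, so it is a linear automorphism of $W$. Let $w$ be an eigenvector, with eigenvalue $\lambda\neq0$. For $f\in W$ we have
$$\sigma^m\left(\frac fw\right)=\frac{g\,\sigma^m(f)}{\lambda w}.$$
Hence $U_0=w^{-1}W$ satisfies $\sigma^m(U_0)=U_0$, and it generates $K$. We take $U=U_0+\sigma(U_0)+\dots+\sigma^{m-1}(U_0)$.
\end{proof}

\begin{eg}
One cannot simply take for $U$ the span of the iterates of $x$ and $y$. For $\phi\colon(x,y)\dashrightarrow\big(\frac{x}{x+1},y\big)$, the functions $\sigma^n(x)=\frac{x}{nx+1}$ are linearly independent. Here $V_n=\langle1,x,y+nxy\rangle$, $H=\{x+1\}$ and $X=W=\langle1,x,y,xy\rangle$. The eigenvector $w=x$ gives $U=\langle\frac1x,1,\frac yx,y\rangle$.
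\end{eg}

\section{Elliptic maps of infinite order}\label{Sec:Infinite}

We keep the notation of Section~\ref{Sec:Space}, and assume in addition that $\phi$ has infinite order.

\subsection{Splitting off one variable}

\begin{pro}\label{Pro:Split}
There are a field $\C\subset L\subset K$ with $\sigma(L)=L$, and an element $t\in K$ transcendental over $L$, such that $K=L(t)$ and
$$\sigma(t)=t+1\qquad\text{or}\qquad\sigma(t)=\beta t\ \text{ for some }\beta\in\C^*.$$
\end{pro}

\begin{rem}
This is an analogue, for a single automorphism, of the birational splitting of actions of $\mathbb{G}_a$ and $\mathbb{G}_m$ \cite{Ro,Po}. The two cases below are modelled on the classical arguments for these groups, namely the choice of a slice and the grading by weights.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{Pro:Split}]
Let $U$ be given by Proposition~\ref{Pro:Space}. Since $U$ generates $K$, the linear map $\sigma|_U$ has infinite order. Let $\Gamma\subset\C^*$ be the group generated by its eigenvalues.

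\medskip

\emph{Suppose that $\Gamma$ is finite}, of order $m$. Then $\sigma|_U$ is not diagonalisable, and a Jordan block provides non-zero $a,b\in U$ and $\lambda\in\C^*$ with $\sigma(a)=\lambda a$ and $\sigma(b)=\lambda(b+a)$. The function $t=b/a$ satisfies $\sigma(t)=t+1$.

Put $\Delta=\sigma^m-\mathrm{id}\colon K\to K$. Its kernel $L$ is the fixed field of $\sigma^m$, so $\sigma(L)=L$. A polynomial over $L$ vanishing at $t$ also vanishes at $t+m,t+2m,\dots$, so $t$ is transcendental over $L$. The $L$-linear map $\Delta$ sends $t^j$, for $j\ge1$, to the polynomial $(t+m)^j-t^j$ of degree exactly $j-1$. Thus $\Delta(L[t])=L[t]$, and for every $f\in K$ we get
$$\Delta(f)\in L[t]\ \Longrightarrow\ f\in L[t]+\ker\Delta=L[t].$$
All eigenvalues of $\sigma^m|_U$ are $1$, so a power of $\Delta$ kills $U$. Repeated use of this implication gives $U\subset L[t]$, whence $K=L(t)$.

\medskip

\emph{Suppose that $\Gamma$ is infinite.} Being finitely generated and abelian, it is a direct product $\Gamma_0\times\langle\beta\rangle$ with $\beta$ of infinite order. A suitable product of integer powers of eigenvectors of $\sigma|_U$ is a function $t\ne0$ with $\sigma(t)=\beta t$.

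For $\lambda\in\Gamma$, let $K_\lambda\subset K$ be the subspace of functions killed by some power of $\sigma-\lambda$. The sum of these generalised eigenspaces is direct and contains $U$. We have $K_\lambda K_\mu\subset K_{\lambda\mu}$: this follows from the identity
$$(\sigma-\lambda\mu)(fg)=(\sigma-\lambda)(f)\cdot\sigma(g)+\lambda f\cdot(\sigma-\mu)(g),$$
by induction on the sum of the exponents needed to kill $f$ and $g$. Therefore $B=\bigoplus_{\lambda\in\Gamma_0}K_\lambda$ is a $\C$-algebra with $\sigma(B)=B$. As $t^{\pm j}\in K_{\beta^{\pm j}}$, we also get
$$B\,t^j=\bigoplus_{\lambda\in\beta^j\Gamma_0}K_\lambda\qquad(j\in\z).$$
The cosets $\beta^j\Gamma_0$ are distinct and cover $\Gamma$, so the sum of the spaces $B\,t^j$ is direct and contains $U$. Let $L$ be the fraction field of $B$. The first property shows that $t$ is transcendental over $L$, and the second that $K=L(t)$.
\end{proof}

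\subsection{The normal forms}\label{Sub:Normal}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
Write $K=L(t)$ as in Proposition~\ref{Pro:Split}. The field $L$ has transcendence degree $1$ over $\C$, so $L=\C(s)$ by L\"uroth's theorem. The automorphism $\sigma|_L$ is given by a M\"obius transformation of $s$. We can thus choose the generator $s$ so that $\sigma(s)=s+1$ or $\sigma(s)=\alpha s$ with $\alpha\in\C^*$.

If $\sigma$ adds $1$ to both $s$ and $t$, we replace $s$ with the fixed element $s-t$. If it adds $1$ to $s$ only, we exchange $s$ and $t$. We now have $K=\C(s,t)$ and
$$\big(\sigma(s),\sigma(t)\big)=(\alpha s,\beta t)\qquad\text{or}\qquad\big(\sigma(s),\sigma(t)\big)=(\alpha s,t+1),$$
for some $\alpha,\beta\in\C^*$. In other words, $\psi=(s,t)$ is a birational map, and $\psi\phi\psi^{-1}$ is $(x,y)\mapsto(\alpha x,\beta y)$ or $(x,y)\mapsto(\alpha x,y+1)$. Both maps extend to automorphisms of $\p^2$.

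In the diagonal case, the condition on $\alpha,\beta$ is obtained by a monomial change of variables, as in \cite{Bl1,BlDe}. The group $\Lambda=\{(i,j)\in\z^2\mid\alpha^i\beta^j=1\}$ has infinite index in $\z^2$, since $\phi$ has infinite order. So $\Lambda=\z\cdot ke_1$ for some integer $k\ge0$ and some primitive vector $e_1=(a_1,b_1)$. Complete $e_1$ to a basis of $\z^2$ by $e_2=(a_2,b_2)$. The monomials $s^{a_1}t^{b_1}$ and $s^{a_2}t^{b_2}$ generate $K$ and are eigenvectors of $\sigma$. Their eigenvalues $\alpha',\beta'$ satisfy $(\alpha')^i(\beta')^j=1$ exactly when $ie_1+je_2\in\Lambda$, that is, when $(i,j)\in\z\cdot(k,0)$. Using these monomials in place of $s$ and $t$ finishes the proof.
\end{proof}

\begin{rem}\label{Rem:Char}
Replace $\C$ with any algebraically closed field. L\"uroth's theorem remains valid, and the characteristic matters only in the first case of the proof of Proposition~\ref{Pro:Split}. In positive characteristic this case does not occur: unipotent matrices have finite order, so $\sigma|_U$ would have finite order if $\Gamma$ were finite. The proof therefore also gives Zhao's extension of Theorem~\ref{Thm:A} \cite[Proposition~2.4]{Zh}.
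\end{rem}

\end{document}
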